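\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\qd}{q^\dag}
\newcommand{\diag}{\operatorname{diag}}

\title{Non-uniqueness, Global Solvability and Convergence Rates\\ for the Parabolic Inverse Radiativity Problem\\ with Final-Time Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a radiativity in a parabolic Dirichlet problem from the temperature at one final time. Uniqueness is classical when the body is heated from zero initial temperature. We prove that, without interior sources, it fails for \emph{every} other nonnegative initial temperature. On every smooth bounded domain, for every conductivity, stationary nonnegative boundary temperature and final time, arbitrarily many smooth positive radiativities produce exactly the same final state. For positive data in dimension at most three we also show that every positive final state is attained, generically by a finite odd number of coefficients. Finally, for generic radiativities we verify a variational source condition, and obtain H\"older convergence rates of Tikhonov regularization towards the solution nearest to the a priori guess.
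\end{abstract}

\section{Introduction}

The radiativity of a body measures how fast it loses heat, and it usually has to be inferred from temperature measurements. The process is described by
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
\p_tu-\nabla\cdot(a(x)\nabla u)+q(x)u&=&f(x)&\text{in }\Om\times(0,T],\\
u(x,0)&=&u_0(x)&\text{in }\Om,\\
u(x,t)&=&g(x)&\text{on }\p\Om\times(0,T].
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^d$ is a bounded connected domain with smooth boundary, $a\in C^\infty(\overline\Om)$ is positive, $f\in C^\infty(\overline\Om)$ and $g\in C^\infty(\p\Om)$ are nonnegative, and $u_0\in C(\overline\Om)$. These data are known. We write $u(q)$ for the solution and $F(q)=u(q)(\cdot,T)$ for the final state. Regularization is carried out in the set
\[
K=\{q\in L^2(\Om):\ 0<\underline q\le q\le\bar q\ \text{ a.e.\ in }\Om\}.
\]

{\bf Final-Time Inverse Radiativity Problem.} Recover $q$ in $\Om$ from $F(q)$, or from a noisy measurement $z^\delta$ of it.

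Chen, Jiang and Zou \cite{CJZ} studied measurements on $\Om\times I$, where $I$ is a time interval. Assuming that the temperature stays away from zero, they proved conditional stability, verified a variational source condition (VSC) and derived convergence rates; see also \cite{JLQZ}. The problem above is the limit in which $I$ shrinks to a point. It is formally determined, and it is a standard setting for numerical reconstruction \cite{KZ,YYD,ZZZ}.

Its theory goes back to Rundell \cite{Run}, Prilepko and Solov'ev \cite{PS} and Isakov \cite{Isa}. They proved uniqueness under monotonicity assumptions, the model case being $u_0=0$. The more recent analysis in \cite{ZZZ} also rests on sign conditions which make the temperature increase in time. Without monotonicity, Choulli and Yamamoto \cite{CY1,CY2} obtained local well-posedness results. Cristofol and Kawano \cite{CK} recently pointed out the lack of a general uniqueness theorem, and gave an example of non-injectivity by prescribing the form of two solutions. For the different problem of an unknown diffusivity, Lin and Lin \cite{LL} proved global uniqueness for a suitably chosen experiment.

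A particular example does not say which experiments identify the radiativity. To our knowledge this was undecided even for $u_0=g=1$, $f=0$, a body that starts at the ambient temperature. We answer the question for all stationary experiments with nonnegative data and no interior source, and we describe what can be recovered. There are three main results.

First, if $u_0$ is positive at a point near which $f$ vanishes, then arbitrarily many smooth positive radiativities have the same final state (Theorem \ref{main}). The domain, the final time and all the data are arbitrary and fixed in advance. When $g>0$, uniqueness fails on an open set of radiativities. For $f=0$, $g\not\equiv0$ and $u_0\ge0$ we obtain a characterization:
\[
\text{the final state determines the radiativity}\quad\Longleftrightarrow\quad u_0\equiv0 .
\]

Second, for positive data and $d\le3$, the map $F$ is proper and attains every positive final state. Generically the number of solutions is finite and odd (Theorem \ref{exist}). No smallness or monotonicity is assumed.

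Third, for generic $\qd$, Tikhonov regularization converges at the rate $\delta^{\kappa/(\kappa+2)}$ provided that $\qd$ is the solution nearest to the a priori guess. Here $\kappa\le2$ measures smoothness. A second snapshot close to the first removes both restrictions (Theorem \ref{rates}).

For the first result we construct a finite system of ordinary differential equations with the required non-uniqueness. We then realize it by tunnelling between small potential wells, and correct the approximation to an exact equality of final states. The multiple-well analysis follows the ideas of Simon \cite{Sim} and Helffer and Sj\"ostrand \cite{HS}. The idea of transplanting a structurally stable example from a graph comes from Colin de Verdi\`ere's work in spectral geometry \cite{CdV}.

Section \ref{sec:pre} contains preliminaries. Non-uniqueness is proved in Section \ref{sec:non}. Section \ref{sec:pos} treats solvability and convergence rates, and Section \ref{sec:end} lists some remaining questions.

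\section{Preliminaries}\label{sec:pre}

Let $L=\nabla\cdot(a\nabla\,\cdot\,)$, and let $A_q=-L+q$ with the homogeneous Dirichlet condition. We denote the norm of $L^2(\Om)$ by $\|\cdot\|_0$. The letters $C,c$ stand for positive constants. For bounded $q\ge0$, let $\psi_q\ge0$ be the stationary solution of \eqref{sys}. Then
\begin{equation}\label{rep}
u(q)(t)=\psi_q+e^{-tA_q}(u_0-\psi_q).
\end{equation}

\begin{lemma}\label{weak}
Let $q_n\ge0$ be bounded in $L^\infty(\Om)$ and converge weakly to $q$ in $L^2(\Om)$. Then $\psi_{q_n}\to\psi_q$ in $L^2(\Om)$, and $\vartheta(A_{q_n})\to\vartheta(A_q)$ in operator norm for every continuous $\vartheta$ vanishing at $+\infty$.
\end{lemma}
\begin{proof}
Since $A_q^{-1}$ is compact, $A_q^{-1}(q_n-q)A_q^{-1}\to0$ in norm. The operators $A_{q_n}^{-1}A_q$ extend to uniformly bounded operators, so the resolvent identity gives $A_{q_n}^{-1}\to A_q^{-1}$ in norm. This yields the second claim. The first follows from $\psi_{q_n}-\psi_q=A_{q_n}^{-1}((q-q_n)\psi_q)$.
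\end{proof}

The next statement is a case of the classical uniqueness theorem \cite{Run,PS,Isa}. We include a short proof because our data need not be compatible at $t=0$.

\begin{lemma}\label{classical}
Let $u_0=0$ and $(f,g)\ne(0,0)$. If $q_1,q_2$ are bounded, have a positive lower bound $c$, and $F(q_1)=F(q_2)=v$, then $q_1=q_2$.
\end{lemma}
\begin{proof}
Put $h=q_2-q_1$ and $u=u(q_2)$. The maximum principle gives $\p_tu\ge0$ and $v>0$ in $\Om$. By Duhamel's formula and an integration by parts,
\[
0=\int_0^Te^{-(T-s)A_{q_1}}(hu)\,ds=A_{q_1}^{-1}\Big(hv-\int_0^Te^{-(T-s)A_{q_1}}(h\,\p_su)\,ds\Big).
\]
Taking $L^1$ norms gives $\int_\Om|h|v\le\int_0^T\!\int_\Om e^{-c(T-s)}|h|\,\p_su$. Since $\int_0^T\p_su\,ds=v$, this forces $h=0$.
\end{proof}

\section{Non-uniqueness for the final-time inverse radiativity problem}\label{sec:non}

\begin{theorem}\label{main}
Let $d\ge1$ and $T>0$. Assume that $u_0(x_0)>0$ at some $x_0\in\Om$ and that $f=0$ near $x_0$. Then for every $m$ there are distinct $q_1,\dots,q_m\in C^\infty(\Om)\cap L^\infty(\Om)$, $q_j\ge1$, such that
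\[
F(q_1)=\dots=F(q_m)\quad\text{in }\Om .
\]
If $g>0$, then $q_j\in C^\infty(\overline\Om)$, and every $q$ in an $L^\infty$-neighbourhood of $q_1$ shares its final state with at least $m-1$ other bounded radiativities that are $\ge1$.
\end{theorem}

Together with Lemma \ref{classical}, this gives the characterization announced above.

\begin{corollary}
Let $f=0$, $g\not\equiv0$ and $u_0\ge0$. Then $F$ is injective on the set of bounded radiativities with a positive lower bound if and only if $u_0\equiv0$.
\end{corollary}

\subsection{A chain of compartments}

We call a symmetric matrix $H$ a \emph{chain} if $H_{ij}>0$ for $|i-j|=1$ and $H_{ij}=0$ otherwise. A solution of a finite system of equations is \emph{regular} if the Jacobian is invertible there. Regular solutions persist under $C^1$-small perturbations of the system.

Our example is built by attaching very fast, very weakly coupled compartments. Their effect is computed in the following lemma.

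\begin{lemma}\label{fast}
Let the complex $n\times n$ matrix $M$ and the number $\zeta$ range over bounded sets, and fix $\gamma>0$. Put $\lambda=E+\zeta$, $\epsilon=E^\gamma e^{-E}$ and $G=(\lambda-M)^{-1}$. As $E\to\infty$, the solution of
\[
x'=Mx+\epsilon\,\xi\,e_n,\qquad \xi'=\lambda\xi+x_n,\qquad x(0)=e_1,\quad\xi(0)=0
\]
satisfies
\[
e^{-\lambda}\xi(1)=G_{n1}+O(e^{-E/2}),\qquad x(1)=e^Me_1+\epsilon\,\xi(1)\,Ge_n+O(e^{-E/2}).
\]
\end{lemma}
\begin{proof}
Let $\eta=e^{-\lambda t}\xi$. Then
\[
x(t)=e^{tM}e_1+\epsilon\int_0^te^{(t-s)M}e_n\,e^{\lambda s}\eta(s)\,ds ,
\]
so $\eta'=e^{-\lambda t}(e^{tM})_{n1}+O(\epsilon\sup|\eta|)$ on $[0,1]$. Hence $\eta$ is bounded and $\eta(t)=G_{n1}+O(e^{-Et}+\epsilon)$. Substituting this back gives
$x(1)=e^Me_1+\epsilon e^\lambda G_{n1}Ge_n+O(\epsilon+\epsilon^2e^E)$. Both claims follow.
\end{proof}

\begin{lemma}\label{chain}
For every $m$ there are an integer $N$, an $N\times N$ chain $H$ and vectors $b,y\in(0,\infty)^N$ such that
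\[
e^{T(H+\diag D)}b=y
\]
has at least $m$ regular solutions $D\in\R^N$.
\end{lemma}
\begin{proof}
By rescaling $H$ and $D$ we may take $T=1$. Consider
\[
M_4=\begin{pmatrix}D_1&1&0&0\\1&D_2&\epsilon_1&0\\0&1&E_1+D_3&\epsilon_2\\0&0&1&E_2+D_4\end{pmatrix},
\qquad \epsilon_1=E_1^{9/2}e^{-E_1},\quad \epsilon_2=E_2^{11/2}e^{-E_2}.
\]
Let $M_n$ be its upper left $n\times n$ block, and put $x^{(n)}=e^{M_n}e_1$. The limits below are locally uniform in complex $D$, so they hold in $C^1$.

\emph{Two compartments.} On the line $(D_1,D_2)=(-2s,s)$ we have
\[
x^{(2)}_1=e^{-s/2}\Big(\cosh\omega-\frac{3s}{2\omega}\sinh\omega\Big),\qquad\omega=\sqrt{1+9s^2/4}.
\]
This behaves like $e^s/(9s^2)$ as $s\to+\infty$ and like $e^{-2s}$ as $s\to-\infty$. Every large regular value is therefore taken twice. So the map $(x_1^{(2)},D_1+2D_2)$ takes some value at two regular points.

\emph{Three compartments.} Set $D_3=0$ and apply Lemma \ref{fast} to $M_2$. We have
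\[
G_{12}=G_{21}=E_1^{-2}+(D_1+D_2)E_1^{-3}+O(E_1^{-4}),\qquad G_{22}=E_1^{-1}+D_2E_1^{-2}+O(E_1^{-3}),
\]
and $x_i^{(3)}=x_i^{(2)}+E_1^{9/2}G_{21}G_{i2}+o(1)$ for $i=1,2$. Consequently
\[
\big(x_1^{(3)}-E_1^{1/2},\ E_1^{-1/2}x_2^{(3)}-E_1\big)\longrightarrow\big(x_1^{(2)},\ D_1+2D_2\big)\qquad(E_1\to\infty).
\]
Fix $E_1$ so large that $(D_1,D_2)\mapsto(x_1^{(3)},x_2^{(3)})$, with $D_3=0$, takes some value at two regular points.

\emph{Four compartments.} The last compartment serves to enforce $D_3=0$. Apply Lemma \ref{fast} to $M_3$. Now $G_{31}=E_2^{-3}(1+o(1))$ and, up to $O(E_2^{-3})$,
\[
G_{13}=0,\qquad G_{23}=\epsilon_1E_2^{-2},\qquad G_{33}=E_2^{-1}+(E_1+D_3-D_4)E_2^{-2}.
\]
Put $\varpi=E_2^3e^{-E_2}x_4^{(4)}$. Then $\varpi\to e^{D_4}$ and $\epsilon_2x_4^{(4)}=E_2^{5/2}\varpi$. Thus, as $E_2\to\infty$,
\begin{multline*}
\big(x_1^{(4)},\ x_2^{(4)}-\epsilon_1E_2^{1/2}\varpi,\ E_2^{-1/2}x_3^{(4)}-(E_1+E_2)\varpi,\ \varpi\big)\\
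\longrightarrow\big(x_1^{(3)},\ x_2^{(3)},\ (D_3-D_4)e^{D_4},\ e^{D_4}\big).
\end{multline*}
The limit takes some value at two regular points with $D_3=D_4=0$. The left side is an invertible linear image of $x^{(4)}$. Hence, for large $E_2$, the map $D\mapsto e^{M_4}e_1$ takes some value at two regular points. All entries of this value are positive.

Conjugation by a positive diagonal matrix fixing $e_1$ makes $M_4$ symmetric. A direct sum of $k$ copies of this system has $2^k$ regular solutions. They persist when the missing couplings between consecutive copies, and the zero entries of the initial vector, are replaced by a small positive number.
\end{proof}

Fix $H,b,y$ as in Lemma \ref{chain}. Products and quotients of vectors are taken componentwise. We shift the unknown by setting
\[
M(\xi)=H+\diag(\xi-Hy/y),\qquad\text{so that}\qquad M(\xi)y=\xi y .
\]
Let $\xi^1,\dots,\xi^m$ be distinct regular solutions of $e^{TM(\xi)}b=y$. Fix $\mu$ such that $\mu-M(\xi)\ge1$ whenever $|\xi-\xi^k|\le1$ for some $k$.

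\subsection{Construction of the radiativities}

After a translation and a dilation we may assume $x_0=0$ and $a(0)=1$. Choose $r_0>0$ such that $\{|x|\le2r_0\}\subset\Om$ and $f=0$ on this ball. In the rest of this section, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Om,dx/a)$. The parameter $\ell$ will tend to zero.

\emph{The wells.} Choose radial functions $0\le\hat\rho_i\in C_c^\infty(\R^d)$, $1\le i\le N$, such that $\hat\phi_i=(1-\Delta)^{-1}\hat\rho_i$ satisfies
\[
\int\hat\phi_i^2=1,\qquad\int\hat\phi_i=\nu b_i ,
\]
with a common constant $\nu>0$. This is possible for large $\nu$. Indeed, if $\hat\rho$ is dilated by a factor $s$, the ratio $\|\hat\phi\|_{L^1}/\|\hat\phi\|_{L^2}$ is continuous in $s$ and is at least $cs^{d/2}$.

Let $\Gamma(r)\sim cr^{-(d-1)/2}e^{-r}$ be the fundamental solution of $1-\Delta$. Outside a ball we have $\hat\phi_i=c_i\Gamma$ with $c_i>0$. Choose consecutive points $z_1=0,z_2,\dots,z_N$ on a line such that
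\[
c_ic_{i+1}\Gamma(|z_{i+1}-z_i|)=\ell^2H_{i,i+1}.
\]
Then $|z_{i+1}-z_i|\sim2\log(1/\ell)$, and $\Gamma(|z_i-z_j|)=o(\ell^2)$ for $|i-j|\ge2$. Put
\[
\rho_i(x)=\ell^{-2-d/2}\hat\rho_i(x/\ell-z_i),\qquad\phi_i(x)=\ell^{-d/2}\hat\phi_i(x/\ell-z_i).
\]
The \emph{$i$th well} is the ball $\{|x/\ell-z_i|<r_1\}$, where $r_1$ is a fixed radius larger than those of the supports of all $\hat\rho_j$. On it, $\phi_i\asymp\ell^{-d/2}$ and $\phi_j=O(\ell^{2-d/2})$ for $j\ne i$. Also,
\begin{equation}\label{hop}
\int\rho_j\phi_i\,dx=\ell^{-2}c_ic_j\Gamma(|z_i-z_j|)\longrightarrow H_{ij}\qquad(i\ne j).
\end{equation}

\emph{The barrier.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set
\[
W=\ell^{-2}+\ell^{-6}\chi\big(\ell^{-3}(|x|-r_0)\big),\qquad\Om_0=\{|x|<r_0+\ell^3\},\qquad\Om_1=\Om\setminus\overline{\Om_0}.
\]
Let $P=a(-\Delta+W)$ with the Dirichlet condition, and define
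\[
\Phi_i=P^{-1}(a\rho_i),\qquad\Phi=\sum_iy_i\Phi_i,\qquad V=\frac1\Phi\sum_iy_i\rho_i .
\]
The maximum principle, applied in $\Om$ and then in $\{|x|<r_0\}$, gives
\begin{equation}\label{close}
0<\Phi_i\le\phi_i,\qquad\phi_i-\Phi_i\le e^{-c/\ell}\quad\text{in }\Om .
\end{equation}
So $V$ is smooth and supported in the wells, $0\le V\le C\ell^{-2}$, and $V=\rho_i/\phi_i+O(1)$ on the $i$th well.

\emph{The radiativities.} Fix $\Lambda_0$, independent of $\ell$, such that $\Lambda=\Lambda_0\ell^{-2}\ge aV+\ell^{-2}$. Let $R$ be a constant, to be chosen later in terms of the chain only. For $\|h\|_{L^\infty}\le R$ put
\[
q_h=a(W-V)+\Lambda-h-\sqrt a\,\Delta\sqrt a,\qquad B_h=P-aV-h .
\]
All estimates below hold for small $\ell$, uniformly in $h$. Their constants may depend on $R$. We have $q_h\ge1$, $B_0\Phi=0$ and $B_h=\sqrt a\,(A_{q_h}-\Lambda)\,a^{-1/2}$. Moreover, $B_h+\Lambda$ is $P$ plus a nonnegative potential. With $\sigma=\nu u_0(0)\ell^{d/2}$, define
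\[
\Psi_h=\sigma^{-1}e^{\Lambda T}\sqrt a\,\psi_{q_h},\qquad\Psi=\Psi_0,\qquad w_h=\sigma^{-1}\sqrt a\,(u_0-\psi_{q_h}).
\]
Then $0\le\Psi_h\le e^{C/\ell^2}$ and $|w_h|\le C\ell^{-d/2}$. Formula \eqref{rep} becomes
\begin{equation}\label{scaled}
\sigma^{-1}e^{\Lambda T}\sqrt a\,F(q_h)=\Psi_h+e^{-TB_h}w_h .
\end{equation}
We shall find $m$ functions $h$ for which the right side equals $\Phi+\Psi$. Since $\Phi+\Psi$ is exponentially small in much of $\Om$, we need pointwise estimates relative to it.

\begin{lemma}\label{comp}
The following inequalities hold pointwise:
\begin{align}
&e^{-\ell P}1\le e^{C/\ell}\Phi,\qquad P^{-1}\Phi\le C\ell\,\Phi&&\text{in }\Om,\label{c1}\\
&\Psi_h\le e^{-c/\ell^3}&&\text{in }\overline{\Om_0},\label{c2}\\
&|\Psi_h-\Psi|\le C\ell^3(\Phi+\Psi)&&\text{in }\Om.\label{c3}
\end{align}
\end{lemma}
\begin{proof}
The function $\Phi$ is a positive solution of $\Delta\Phi=(W-V)\Phi$, and $\Phi\ge c$ on the wells. Harnack's inequality holds with a fixed constant on balls of radius at most $\ell$ inside $\{|x|<r_0\}$, and on balls of radius at most $\ell^3$ anywhere. Every point of $\overline{\Om_0}$ is reached from a well by a chain of $O(1/\ell)$ such balls, the radii being halved $O(\log(1/\ell))$ times on approaching $|x|=r_0$. Every point at distance at least $\ell^3$ from $\p\Om$ is reached by $O(\ell^{-3})$ balls. Using Hopf's barrier at scale $\ell^3$ near $\p\Om$, we get
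\begin{equation}\label{lower}
\Phi\ge e^{-C/\ell}\ \text{ in }\overline{\Om_0},\qquad\Phi\ge e^{-C/\ell^3}\operatorname{dist}(\cdot,\p\Om)\ \text{ in }\Om .
\end{equation}

Let $a_0=\min a$, and let $P_1$ be the Dirichlet realization of $P$ in $\Om_1$. By comparison and the gradient estimate for the Dirichlet semigroup of $a\Delta$ in $\Om$,
\[
e^{-tP_1}1\le e^{-a_0t/\ell^6}e^{ta\Delta}1\le Ct^{-1/2}e^{-a_0t/\ell^6}\operatorname{dist}(\cdot,\p\Om).
\]
By \eqref{lower}, there is therefore $C_1$ such that
\begin{equation}\label{outer}
e^{-tP_1}1\le e^{-a_0t/(2\ell^6)}\,\Phi\quad\text{in }\Om_1,\qquad t\ge C_1\ell^3 .
\end{equation}

In $\overline{\Om_0}$ we have $e^{-tP}1\le1\le e^{C/\ell}\Phi$. The maximum principle in $\Om_1$ then gives $e^{-tP}1\le e^{C/\ell}\Phi+e^{-tP_1}1$. With \eqref{outer}, this proves the first bound in \eqref{c1}. It follows that $e^{-tP}\Phi\le e^{C/\ell-a_0(t-\ell)/\ell^2}\Phi$ for $t\ge\ell$. Also $e^{-tP}\Phi\le\Phi$ for all $t$, because $P\Phi\ge0$. Splitting $\int_0^\infty e^{-tP}\Phi\,dt$ at a large multiple of $\ell$ gives the second bound.

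Let $\Psi_*$ solve $a(-\Delta+W/2)\Psi_*=(B_0+\Lambda)\Psi$ with the boundary values of $\Psi$. The right side is a positive multiple of $\sqrt a f$. Thus $\Psi_h\le\Psi_*\le e^{C/\ell^2}$. Moreover $P\Psi_*\ge aW\Psi_*/2\ge\Psi$, so $P^{-1}\Psi\le\Psi_*$. On $\{5r_0/4<|x|<7r_0/4\}$ we have $f=0$ and $W\ge\ell^{-6}$. A radial barrier therefore gives $\Psi_*\le e^{-c/\ell^3}$ on $|x|=3r_0/2$, and hence inside this sphere. This proves \eqref{c2}. By \eqref{lower}, it also gives $P^{-1}\Psi\le\ell^3\Phi$ in $\overline{\Om_0}$.

By the maximum principle in $\Om_1$,
\[
P^{-1}\Psi\le\ell^3\Phi+\int_0^\infty e^{-tP_1}\Psi\,dt\quad\text{in }\Om_1 .
\]
Since $(P+\Lambda)\Psi\ge0$ there, $e^{-tP_1}\Psi\le e^{\Lambda t}\Psi\le C\Psi$ for $t\le C_1\ell^3$. For larger $t$ we use \eqref{outer} and $\Psi\le e^{C/\ell^2}$. We conclude that $P^{-1}\Psi\le C\ell^3(\Phi+\Psi)$ in $\Om$. Finally,
\begin{equation}\label{diff}
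(B_h+\Lambda)(\Psi_h-\Psi)=h\Psi
\end{equation}
implies $|\Psi_h-\Psi|\le R\,P^{-1}\Psi$, which is \eqref{c3}.
\end{proof}

\subsection{Reduction to the chain}

Define the well averages $\bar h\in\R^N$ by $\bar h_i=\langle h\Phi_i,\Phi_i\rangle$. We write $o(1)$ for quantities that tend to zero in the supremum norm as $\ell\to0$, uniformly in $h$.

\begin{lemma}\label{red}
The lowest eigenvalue of $B_h$ equals that of $-M(\bar h)$ up to $o(1)$, and
\begin{equation}\label{asym}
(B_h+\mu)e^{-TB_h}w_h=\sum_i\Big[(\mu-M(\bar h))e^{TM(\bar h)}b\Big]_i\Phi_i+o(1)\Phi .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the spectral gap.} The operator $1-\Delta-\hat\rho_i/\hat\phi_i$ on $\R^d$ has the positive eigenfunction $\hat\phi_i$ with eigenvalue $0$, and its essential spectrum is $[1,\infty)$. It is therefore bounded below by a positive constant on $\hat\phi_i^\perp$.

Take a partition $\sum_{j=0}^N\zeta_j^2=1$ with $|\nabla\zeta_j|\le C/(\ell\log(1/\ell))$ and $\zeta_i=1$ on the $i$th well. We use the identity
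\[
\int|\nabla\varphi|^2=\sum_j\int|\nabla(\zeta_j\varphi)|^2-\sum_j\int|\nabla\zeta_j|^2\varphi^2
\]
and the bound $W-V\ge\ell^{-2}-\sum_i\rho_i/\phi_i-C$. They give $\langle B_h\varphi,\varphi\rangle\ge c\ell^{-2}\|\varphi\|^2$ whenever $\int\varphi\,\zeta_i\phi_i\,dx=0$ for $1\le i\le N$. So the $(N+1)$th eigenvalue of $B_h$ is at least $c\ell^{-2}$.

\emph{Step 2: the low eigenvalues.} By \eqref{close}, $\langle\Phi_i,\Phi_j\rangle\to\delta_{ij}$. The function $B_0\Phi_i=a(\rho_i-V\Phi_i)$ is supported in the wells. On the $i$th well it equals $a\rho_i\sum_{j\ne i}y_j\Phi_j/\Phi$, and on the others it equals $-aV\Phi_i$. In both cases it is $O(\ell^{-d/2})$. Hence $\|B_h\Phi_i\|\le C$.

Since $\Phi$ is a positive ground state of $B_0$, we have $B_h\ge-R$. So the first $N$ eigenvalues of $B_h$ are bounded. If $\Pi$ is their spectral projection, Step 1 gives $\|(I-\Pi)\Phi_i\|\le C\ell^2$.

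For $j\ne i$, the wells other than the $j$th contribute $O(\ell^2)$ to $\langle B_0\Phi_i,\Phi_j\rangle$. On the $j$th well, $V\Phi_j=\rho_j(1+O(\ell^2))$. By \eqref{hop}, $\langle B_0\Phi_i,\Phi_j\rangle\to-H_{ij}$. The relation $B_0\Phi=0$ then gives $\langle B_0\Phi_i,\Phi_i\rangle\to(Hy)_i/y_i$. Also $\langle h\Phi_i,\Phi_j\rangle=\delta_{ij}\bar h_i+o(1)$.

Thus the functions $\Pi\Phi_i$ form an asymptotically orthonormal basis of the range of $\Pi$. In this basis $B_h$ has the matrix $-M(\bar h)+o(1)$. This proves the first assertion.

\emph{Step 3: pointwise form of the low eigenfunctions.} Let $B_h\varphi=\lambda\varphi$ with $\varphi=\Pi\varphi$ and $\|\varphi\|=1$. Put $\alpha_i=\langle\varphi,\Phi_i\rangle$ and $\varphi'=\varphi-\sum_i\alpha_i\Phi_i$. Then $\|\varphi'\|=o(1)$ and $|(B_h-\lambda)\varphi'|\le C\ell^{-d/2}$. Interior estimates at scale $\ell$ give $\varphi'=o(\ell^{-d/2})$ on the wells. Therefore $V\varphi=\sum_i(\alpha_i+o(1))\rho_i$.

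We now use $\varphi=P^{-1}(aV\varphi)+P^{-1}((\lambda+h)\varphi)$, the positivity of $P^{-1}$, and \eqref{c1}. They give
\[
|\varphi'|\le\big(o(1)+C\ell\,\|\varphi/\Phi\|_{L^\infty}\big)\Phi .
\]
The norm on the right is finite, by \eqref{lower} and $\varphi\in C^1(\overline\Om)$. It can thus be absorbed, and $\varphi'=o(1)\Phi$. Expanding $\Pi\Phi_i$ in eigenfunctions, we obtain
\begin{equation}\label{point}
\Pi\Phi_i=\Phi_i+o(1)\Phi .
\end{equation}

\emph{Step 4: the initial state.} The continuity of $u_0$, the normalization $\int\hat\phi_i=\nu b_i$ and \eqref{close} show that $\langle\sigma^{-1}\sqrt a\,u_0,\Phi_i\rangle\to b_i$. The contribution of $\psi_{q_h}$ to $\langle w_h,\Phi_i\rangle$ tends to zero, by \eqref{c2} in $\Om_0$ and by the exponential smallness of $\Phi_i$ in $\Om_1$. Since $\|w_h\|_{L^\infty}\int\Phi\le C$, \eqref{point} gives $\langle w_h,\Pi\Phi_i\rangle=b_i+o(1)$. By Steps 2 and 3, formula \eqref{asym} holds with $\Pi w_h$ in place of $w_h$.

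\emph{Step 5: the remaining modes.} We have $aV+h\le C\ell^{-2}$ and $\|e^{-\ell P}\|_{L^2\to L^\infty}\le C\ell^{-d/4}$. Comparison and \eqref{c1} therefore give, for every $\varphi\in L^2$,
\[
|e^{-2\ell B_h}\varphi|\le e^{C/\ell}e^{-2\ell P}|\varphi|\le e^{C'/\ell}\|\varphi\|\,\Phi .
\]
Take $\varphi=(B_h+\mu)e^{-(T-2\ell)B_h}(I-\Pi)w_h$. By Step 1 its norm is at most $e^{-c/\ell^2}$. So the remaining modes contribute $o(1)\Phi$.
\end{proof}

\subsection{Exact equality of the final states}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[
\mathcal N(h)=\frac{\mu\Phi+(\Lambda-\mu)(\Psi_h-\Psi)-(B_h+\mu)e^{-TB_h}w_h}{\Phi+\Psi}.
\]
By \eqref{diff} and $B_h\Phi=-h\Phi$,
\begin{equation}\label{key}
(B_h+\mu)\big(\Psi_h+e^{-TB_h}w_h-\Phi-\Psi\big)=(\Phi+\Psi)\big(h-\mathcal N(h)\big).
\end{equation}
The function to which $B_h+\mu$ is applied vanishes on $\p\Om$. If $|\bar h-\xi^k|\le1$ for some $k$, then $B_h+\mu$ is invertible by Lemma \ref{red}. In view of \eqref{scaled}, all such fixed points of $\mathcal N$ give the same final state. It suffices to find one fixed point near each $\xi^k$.

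Put $\pi_i=y_i\Phi_i/(\Phi+\Psi)$ and
\[
n(\xi)=\xi+\frac{(\mu-M(\xi))\big(y-e^{TM(\xi)}b\big)}{y}.
\]
By \eqref{c3}, \eqref{asym} and $M(\xi)y=\xi y$,
\[
\mathcal N(h)=\sum_in_i(\bar h)\,\pi_i+o(1).
\]
The $\pi_i$ are nonnegative and $\sum_i\pi_i\le1$. By \eqref{c2} and dominated convergence in the rescaled variables, $\overline{\pi_i}\to e_i$. Hence
\begin{equation}\label{lim}
\overline{\mathcal N(h)}=n(\bar h)+o(1),\qquad\|\mathcal N(h)\|_{L^\infty}\le\max_i|n_i(\bar h)|+o(1).
\end{equation}
Let $\theta_i$ be the linear combination of the $\pi_j$ with $\overline{\theta_i}=e_i$. Then $|\theta_i|\le2$.

Fix $k$. Since $\xi^k$ is regular and $\mu-M(\xi^k)$ is invertible, the derivative $J$ of $n(\xi)-\xi$ at $\xi^k$ is invertible. Choose $\eta\in(0,1)$, smaller than half the distance between any two of the $\xi^j$, such that
\[
|\xi-\xi^k-J^{-1}(n(\xi)-\xi)|\le\eta/2\qquad\text{for }|\xi-\xi^k|\le\eta .
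\]
On the set $\mathcal C=\{h:\|h\|_{L^\infty}\le R,\ |\bar h-\xi^k|\le\eta\}$, consider
\[
\mathcal S(h)=\mathcal N(h)-\sum_i\Big[(I+J^{-1})\big(\overline{\mathcal N(h)}-\bar h\big)\Big]_i\theta_i .
\]
Its averages are
\begin{equation}\label{avg}
\overline{\mathcal S(h)}=\bar h-J^{-1}\big(\overline{\mathcal N(h)}-\bar h\big).
\end{equation}
By \eqref{lim}, $|\overline{\mathcal S(h)}-\xi^k|\le\eta/2+o(1)$ and $\|\mathcal S(h)\|_{L^\infty}\le R_0+o(1)$, where $R_0$ depends only on the chain. Choose $R>R_0$ so large that $\mathcal C$ contains $\sum_i\xi_i^k\theta_i$, with the same $R$ for all $k$. Then fix $\ell$ so small that $\mathcal S$ maps $\mathcal C$ into itself, with strict inequalities, for all $k$.

The set $\mathcal C$ is convex and weakly compact in $L^2(\Om)$. If $h_j\rightharpoonup h$ in $\mathcal C$, then $(\Phi+\Psi)\mathcal N(h_j)$ converges in $L^2$ by Lemma \ref{weak}. Since $\mathcal N(h_j)$ is uniformly bounded and $\Phi+\Psi>0$ in $\Om$, it follows that $\mathcal N(h_j)\to\mathcal N(h)$ in $L^2$. So $\mathcal S$ is continuous and compact on $\mathcal C$.

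Schauder's theorem gives a fixed point $h^k$ of $\mathcal S$. By \eqref{avg}, $\overline{\mathcal N(h^k)}=\overline{h^k}$, and therefore $h^k=\mathcal N(h^k)$. The radiativities $q_{h^k}$ have the same final state. They are distinct because the averages of the $h^k$ are distinct.

If $h\in W^{j,r}$ for all finite $r$, elliptic regularity puts the numerator of $\mathcal N(h)$ in $W^{j+2,r}$ for all finite $r$. This holds both locally and up to the boundary. Hence $h^k\in C^\infty(\Om)$. If $g>0$, then $\Phi+\Psi$ has a positive lower bound, and $h^k\in C^\infty(\overline\Om)$.

Finally, let $g>0$ and let $q$ be close to $q_{h^1}$ in $L^\infty$. Both $u(q)(T)$ and $\p_tu(q)(T)$ depend continuously on $q$ in $L^\infty$. So the final state of $q$, scaled as in \eqref{scaled}, is $\Phi+\Psi+\varepsilon$, where $\varepsilon$ vanishes on $\p\Om$ and $\varepsilon$, $\Delta\varepsilon$ are small in $L^\infty$. For this target, \eqref{key} holds with $\Phi+\Psi$ replaced by $\Phi+\Psi+\varepsilon$, and $\mathcal N$ replaced by
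\[
\frac{(\Phi+\Psi)\mathcal N(h)+(B_0+\mu)\varepsilon}{\Phi+\Psi+\varepsilon}.
\]
This map is uniformly close to $\mathcal N$, so the same argument gives $m$ solutions.
\end{proof}

\begin{remark}
The radiativities constructed above are large. If $f=g=0$, however, then $e^{-ct}u(x/s,t/s^2)$ solves the dilated problem with radiativity $s^{-2}q(x/s)+c$. Thus non-uniqueness occurs within any prescribed bounds $\underline q<\bar q$, for a suitable domain and final time.
\end{remark}

\begin{remark}
If $u_0$ and $g$ are positive, our states are bounded away from zero, as required in \cite{CJZ}. That positivity condition therefore does not suffice when the observation interval is reduced to one instant. In particular, with $q^*=q_1$, no VSC can hold at $\qd=q_2$.
\end{remark}

\section{Solvability and convergence rates of Tikhonov regularization}\label{sec:pos}

In this section $d\le3$, $g>0$, and $u_0>0$ on $\overline\Om$. Let $X=H^2(\Om)\cap H_0^1(\Om)$, and let $X'$ be its dual with respect to $L^2(\Om)$. Since $H^2(\Om)$ is an algebra embedded in $C(\overline\Om)$, multiplication by an $H^2$ function is bounded on $X$ and on $X'$.

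\subsection{Global solvability}

For real $q\in L^2(\Om)$, the operator $A_q$ is self-adjoint with domain $X$. On bounded sets of $q$, its spectrum is uniformly bounded below and its graph norm is uniformly equivalent to the $H^2$ norm. Put
\[
\Theta(\lambda)=\frac{\lambda}{e^{T\lambda}-1},\qquad Q_q=A_q+\Theta(A_q).
\]
The function $\Theta$ is positive and decreasing on $\R$, and $\lambda+\Theta(\lambda)=\lambda/(1-e^{-T\lambda})>0$. So $Q_q:X\to L^2$ is an isomorphism. For any $v\in H^2(\Om)$ with trace $g$, Duhamel's formula for $u(q)-v$ gives
\begin{equation}\label{master}
Q_q\big(F(q)-v\big)=Lv+f-qv-\Theta(A_q)(v-u_0).
\end{equation}
Reductions to an equation of the second kind are classical for this problem \cite{PS,Isa}. The advantage of the form \eqref{master} is that it yields a global a priori bound.

Let $\mathcal L$ be the boundary of a half-strip $\{\operatorname{Re}z>-C,\ |\operatorname{Im}z|<1/T\}$ containing the spectra under consideration. On $\mathcal L$, the resolvents are $O(1+|z|)$ as maps $L^2\to X$ and $X'\to L^2$. For $\vartheta=\Theta$, or $\vartheta(\lambda)=\lambda^2e^{-t\lambda}$ with $t>0$, and $h=q-p$, we have
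\begin{equation}\label{contour}
\big(\vartheta(A_q)-\vartheta(A_p)\big)\varphi=\frac1{2\pi i}\int_{\mathcal L}\vartheta(z)(z-A_q)^{-1}\big[h\,(z-A_p)^{-1}\varphi\big]\,dz .
\end{equation}
For $\varphi\in L^2$, the right side is a bounded linear function of $h$, both from $L^2$ to $X$ and from $X'$ to $L^2$. It depends continuously on $q$ and $p$.

The same contour shows that $q\mapsto\Theta(A_q)$ is real-analytic with values in the bounded operators $L^2\to X$, and is bounded on bounded sets. By \eqref{master}, $F:L^2\to H^2$ is real-analytic.

Write $\mathcal R_{q,p}h$ for the right side of \eqref{contour} with $\vartheta=\Theta$ and $\varphi=F(p)-u_0$. Take $v=F(p)$ in \eqref{master} and subtract the same identity for $p$. This gives
\begin{equation}\label{two}
Q_q\big(F(q)-F(p)\big)=-\big(F(p)\,h+\mathcal R_{q,p}h\big),\qquad h=q-p .
\end{equation}
Hence, if $\min F(p)>0$, the derivative $F'(p)=-Q_p^{-1}(F(p)+\mathcal R_{p,p})$ is a Fredholm operator of index zero from $L^2$ to $X$. We call $p$ \emph{regular} if $F'(p)$ is injective.

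\begin{theorem}\label{exist}
Let $\mathcal V=\{v\in H^2(\Om):\ v=g\text{ on }\p\Om,\ \min v>0\}$. For every $v\in\mathcal V$, the set of $q\in L^2(\Om)$ with $F(q)=v$ is nonempty and compact. Its elements are smooth if $v$ is smooth. For all $v$ in an open dense subset of $\mathcal V$, it consists of a finite odd number of regular points.
\end{theorem}
\begin{proof}
Put $q_v=(Lv+f)/v$. For $s\in[0,1]$, consider
\begin{equation}\label{homot}
q=q_v-s\,v^{-1}\Theta(A_q)(v-u_0).
\end{equation}
By \eqref{master}, this says that $v$ is the final state for the radiativity $q$ and the initial temperature $u_0^s=(1-s)v+su_0$. The right side is a compact continuous function of $(q,s)$.

Let $q$ solve \eqref{homot}. Since $f,g\ge0$, the maximum principle gives $v\ge e^{-TA_q}u_0^s$; for unbounded $q$ this follows by truncation. Let $\varphi_1\ge0$ be an eigenfunction for the lowest eigenvalue $\lambda_1$ of $A_q$. Then
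\[
\max v\int_\Om\varphi_1\ \ge\ e^{-T\lambda_1}\min\{\min v,\min u_0\}\int_\Om\varphi_1 .
\]
Thus $\lambda_1\ge-C$, and so $\|\Theta(A_q)\|_{L^2\to L^2}\le\Theta(-C)$. By \eqref{homot}, $\|q\|_0\le C$. This bound is uniform in $s$ and locally uniform in $v$.

The Leray--Schauder degree of \eqref{homot} on a large ball is therefore independent of $s$. It equals $1$ at $s=0$, which proves existence. The bound and the compactness in \eqref{homot} also show that $F:F^{-1}(\mathcal V)\to\mathcal V$ is proper. Smoothness follows from \eqref{homot} by elliptic regularity, since the range of $\Theta(A_q)$ lies in the domain of every power of $A_q$.

By the Sard--Smale theorem \cite{Sma}, the regular values of a smooth Fredholm map of index zero between separable spaces are dense. By properness they form an open set, and each has finitely many preimages. At such a preimage, the linearization $I+v^{-1}\mathcal R_{q,q}$ of \eqref{homot} with $s=1$ is invertible, so its index is $\pm1$. The indices add up to $1$, so their number is odd.
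\end{proof}

\subsection{Conditional stability and convergence rates}

Let $q$ be bounded. For a sufficiently large $s\le C(1+\|q\|_{L^\infty}^{1/2})$, the function $\min\{\min u_0,\min g\}\,e^{s(x_1-\max_{\overline\Om}x_1)}$ is a subsolution of \eqref{sys}. Therefore
\begin{equation}\label{pos}
F(q)\ge c\exp\big(-C\|q\|_{L^\infty}^{1/2}\big).
\end{equation}
The use of analytic Fredholm theory in part (a) of the next theorem follows Choulli and Yamamoto \cite{CY1}.

\begin{theorem}\label{stab}
\begin{enumerate}
\item[\rm(a)] The regular radiativities form an open dense subset of $L^\infty(\Om)$.
\item[\rm(b)] If $\qd\in K$ is regular, there is $\eta>0$ such that
\[
\|q-\qd\|_{X'}\le C\|F(q)-F(\qd)\|_0\qquad\text{for }q\in K,\ \|q-\qd\|_0\le\eta .
\]
\item[\rm(c)] There is $\tau_0>0$, depending on $K$ and the data, such that for $0<\tau\le\tau_0$ and all $q,\qd\in K$,
\[
\|q-\qd\|_{X'}\le\frac C\tau\sum_{t\in\{T-\tau,\,T\}}\|u(q)(t)-u(\qd)(t)\|_0 .
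\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Openness is clear. Fix a bounded $q$. The compact operators $F(q+s)^{-1}\mathcal R_{q+s,q+s}$ on $L^2$ depend analytically on $s\in\R$. Shifting the contour in \eqref{contour} by $s$ and using \eqref{pos}, we see that their norm is $O(e^{C\sqrt s-Ts/2})$ as $s\to+\infty$. By the analytic Fredholm theorem, $q+s$ is regular for all $s$ outside a discrete set.

(b) The operator $F(\qd)+\mathcal R_{\qd,\qd}$ is Fredholm of index zero on $X'$. Elements of its kernel lie in $L^2$, so they vanish by the regularity of $\qd$. Hence $F(\qd)+\mathcal R_{q,\qd}$ is uniformly invertible on $X'$ for $q$ near $\qd$ in $L^2$. Since $Q_q:L^2\to X'$ is bounded, the claim follows from \eqref{two}.

(c) Put $h=q-\qd$ and $w=u(q)-u(\qd)$. From $\psi_q-\psi_{\qd}=-A_q^{-1}(h\psi_{\qd})$ we get $\|\psi_q-\psi_{\qd}\|_0\le C\|h\|_{X'}$. Then \eqref{rep} and \eqref{contour} give $\|\p_t^2w(t)\|_0\le C\|h\|_{X'}$ on $[T/2,T]$. Now $hF(\qd)=-A_qw(T)-\p_tw(T)$. By \eqref{pos} and Taylor's formula,
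\[
\|h\|_{X'}\le C\tau^{-1}\big(\|w(T)\|_0+\|w(T-\tau)\|_0\big)+C\tau\|h\|_{X'} .
\]
The last term is absorbed when $\tau$ is small.
\end{proof}

Let $\mathcal T$ be the set of observation times. Assume that the data satisfy $\sum_{t\in\mathcal T}\|u(\qd)(t)-z^\delta_t\|_0^2\le\delta^2$. For an a priori guess $q^*\in K$, let $q_\beta^\delta$ be a solution of
\begin{equation}\label{tik}
\min_{q\in K}\ \frac12\sum_{t\in\mathcal T}\|u(q)(t)-z_t^\delta\|_0^2+\frac\beta2\|q-q^*\|_0^2 .
\end{equation}
Minimizers exist by Lemma \ref{weak}. We write
\[
r(q)^2=\sum_{t\in\mathcal T}\|u(q)(t)-u(\qd)(t)\|_0^2,\qquad\mathcal D(q)=\tfrac12\|q-q^*\|_0^2-\tfrac12\|\qd-q^*\|_0^2 .
\]
Let $\mathcal A=-\Delta$ with domain $X$. The passage from stability to a VSC, and from a VSC to rates, follows \cite{CJZ,HKPS,HM}.

\begin{theorem}\label{rates}
Let $\qd\in K$ and $\qd-q^*\in D(\mathcal A^{\kappa/2})$ with $0<\kappa\le2$. Put $\alpha=2\kappa/(\kappa+2)$. Assume one of the following:
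\begin{enumerate}
\item[\rm(i)] $\mathcal T=\{T\}$, $\qd$ is regular, and $\qd$ is strictly closer to $q^*$ than every other $q\in K$ with $F(q)=F(\qd)$;
\item[\rm(ii)] $\mathcal T=\{T-\tau,T\}$ with $0<\tau\le\tau_0$.
\end{enumerate}
Then there are $\gamma,C>0$ such that the VSC
\begin{equation}\label{vsc}
\gamma\|q-\qd\|_0^2\le\mathcal D(q)+C\,r(q)^\alpha\qquad\text{for all }q\in K
\end{equation}
holds. With the choice $\beta=\delta^{2-\alpha}$,
\[
r(q_\beta^\delta)=O(\delta),\qquad\|q_\beta^\delta-\qd\|_0=O\big(\delta^{\kappa/(\kappa+2)}\big).
\]
\end{theorem}
\begin{proof}
Put $h=q-\qd$, and suppose first that $\|h\|_{X'}\le Cr(q)$. By interpolation and Young's inequality,
\[
|(\qd-q^*,h)|\le C\|h\|_0^{1-\kappa/2}\|h\|_{X'}^{\kappa/2}\le\tfrac14\|h\|_0^2+C\,r(q)^\alpha .
\]
Since $\mathcal D(q)=\frac12\|h\|_0^2+(\qd-q^*,h)$, this is \eqref{vsc} with $\gamma=1/4$. By Theorem \ref{stab}, it covers case (ii), and also case (i) when $\|h\|_0\le\eta$.

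In case (i) there is $c>0$ such that every $q\in K$ with $\|h\|_0\ge\eta$ satisfies $\mathcal D(q)\ge c$ or $r(q)\ge c$. Otherwise there would be a weakly convergent sequence of such $q$ with $r\to0$ and $\limsup\mathcal D\le0$. By Lemma \ref{weak}, its limit has final state $F(\qd)$. The limit is at least as close to $q^*$ as $\qd$ is, so it equals $\qd$. The distances to $q^*$ then converge, so the convergence is strong, which is a contradiction. As $K$ is bounded, \eqref{vsc} follows on all of $K$ after decreasing $\gamma$ and increasing $C$.

Compare the values of \eqref{tik} at $q_\beta^\delta$ and $\qd$, and use \eqref{vsc}. This gives
\[
\tfrac14r(q_\beta^\delta)^2+\beta\gamma\|q_\beta^\delta-\qd\|_0^2\le\delta^2+C\beta\,r(q_\beta^\delta)^\alpha .
\]
For $\beta=\delta^{2-\alpha}$ we first get $r(q_\beta^\delta)=O(\delta)$, and then $\|q_\beta^\delta-\qd\|_0^2=O(\delta^\alpha)$.
\end{proof}

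\begin{remark}
The nearest-solution hypothesis in (i) is necessary for \eqref{vsc}, as one sees by taking $r(q)=0$. Theorem \ref{main} shows that it is a real restriction. The exponent $\kappa/(\kappa+2)$ reaches $1/2$ at $\kappa=2$, whereas the exponents obtained in \cite{CJZ} for $L^2$ data on a whole time interval are at most $1/4$.
\end{remark}

\section{Concluding remarks}\label{sec:end}

For stationary experiments with nonnegative data and no interior source, a single final state determines all positive radiativities only in the classical case of heating from zero. For positive data the problem nevertheless has a simple global structure. It is always solvable, it generically has an odd number of solutions, and Tikhonov regularization generically selects the nearest admissible one at a H\"older rate.

Several questions are not settled here. Theorem \ref{main} does not cover time-dependent data, or sources that are positive wherever $u_0$ is. We do not know the largest bound $\bar q$ for which a given experiment is injective on $K$. We also do not know whether two snapshots suffice when they are far apart.

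\end{document}
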